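\documentclass[11pt, a4paper]{article}
\usepackage{a4wide}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\G}[2]{G_{#1,#2}}
\newcommand{\Exp}{\,\mathbb{E}}
\renewcommand{\Pr}{\,\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf{1}}
\DeclareMathOperator{\Bin}{Bin}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Inf}{I}

\title{Edge addition and resilience of the chromatic number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We determine asymptotically how far an adversary can raise the chromatic number of the binomial random graph $G_{n,p}$ by adding a graph of given maximum degree. For $p$ bounded away from $1$ and $np\to\infty$, asymptotically almost surely every graph $H$ on the same vertex set satisfies
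\[
\chi(G_{n,p}\cup H)\le(1+o(1))\max\{\chi(G_{n,p}),\ \Delta(H)/(1-p)\}.
\]
Completing a clique shows that this is sharp. For $p\to0$ we also prove the sharp bound in terms of the number of added edges, in which $\sqrt{2e(H)}$ replaces $\Delta(H)/(1-p)$. Alon and Sudakov (2010), following Sudakov and Vu (2008), had determined the local resilience up to a $\log\log n$ factor and the global resilience up to a constant factor, in both cases for $p\ge n^{-1/3+\eta}$. Our proof uses an entropy argument to make the adversary's graph nearly independent of the random graph on a random set of vertices.
\end{abstract}

\section{Introduction}\label{sec:intro}

Write $\G{n}{p}$ for the random graph on $[n]=\{1,\ldots,n\}$ in which each pair is an edge with probability $p=p(n)$, independently of the other pairs. Put $b=1/(1-p)$ and
\[
\chi_0=\frac{n}{2\log_b(np)}.
\]
An event holds asymptotically almost surely (a.a.s.) if its probability tends to $1$ as $n\to\infty$. Logarithms without a base are natural. By work of Bollob\'as~\cite{Bol88}, Matula and Ku\v cera~\cite{MaKu90} and {\L}uczak~\cite{Luc91a}, if $np\to\infty$ and $p$ is bounded away from $1$, then
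\begin{align}\label{eqn:classical}
\chi(\G{n}{p})=(1+o(1))\chi_0\quad\text{a.a.s.}
\end{align}

Sudakov and Vu~\cite{SuVu08} asked how robust this estimate is. An adversary inspects $\G{n}{p}$ and then adds a graph $H$, with the aim of raising the chromatic number by a constant factor. In the \emph{local} problem we restrict the maximum degree $\Delta(H)$, and in the \emph{global} problem the number of edges $e(H)$. One strategy is to complete a clique on slightly more than $\chi_0$ vertices. The question is whether knowledge of the random graph allows anything cheaper.

Alon and Sudakov~\cite{AlSu10} strengthened the first results of~\cite{SuVu08} in the range $n^{-1/3+\eta}\le p\le1/2$, with $\eta>0$ fixed. They proved that the adversary fails if $e(H)=o(\chi_0^2)$, or if $\Delta(H)=o(\chi_0/\log\log n)$. This left open the order of the local resilience, even for $p=1/2$, as well as the constants and both problems for smaller $p$. The case where $H$ consists of disjoint cliques is related to the strong chromatic number, studied for random graphs by Loh and Sudakov~\cite{LoSu08}. Recently Kang and McDiarmid~\cite{KaMc26} found the order of the resilience to edge \emph{removal} in the whole range of~\eqref{eqn:classical}. They also pointed out what would follow if the results on addition could be extended to that range.

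We solve the local problem in the whole range, with the sharp constant.

\begin{theorem}\label{thm:main}
Let $p=p(n)$ be bounded away from $1$ with $np\to\infty$, and fix $\eta>0$. Then a.a.s.~every graph $H$ on $[n]$ satisfies
\[
\chi(\G{n}{p}\cup H)\le(1+\eta)\max\left\{\chi_0,\frac{\Delta(H)}{1-p}\right\}.
\]
Conversely, if $0\le D=D(n)\le(1-p)n$, then a.a.s.~some graph $H$ on $[n]$ with $\Delta(H)\le D$ satisfies $\chi(\G{n}{p}\cup H)\ge(1-\eta)\max\{\chi_0,D/(1-p)\}$.
\end{theorem}

Thus, for fixed $\gamma>1$, the least maximum degree with which the adversary can multiply the chromatic number by $\gamma$ is a.a.s.~$(1+o(1))\gamma(1-p)\chi_0$, and completing a clique is asymptotically optimal. Note that the bound is a maximum, not a sum. The adversary may add $(1-p)\chi_0$ edges at every vertex, enough to tile almost all of $[n]$ with cliques of order $(1-o(1))\chi_0$, and the chromatic number still does not change to first order.

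For the global problem we obtain the correct order throughout, and the sharp constant when $p\to0$.

\begin{theorem}\label{thm:global}
Let $p=p(n)$ be bounded away from $1$ with $np\to\infty$, and fix $\eta>0$. A.a.s.~the following hold for every graph $H$ on $[n]$.
\begin{enumerate}
\item $\chi(\G{n}{p}\cup H)\le(1+\eta)\chi_0+2e(H)/((1-p)\chi_0)$.
\item If $p\to0$, then $\chi(\G{n}{p}\cup H)\le(1+\eta)\max\{\chi_0,\sqrt{2e(H)}\}$.
\end{enumerate}
\end{theorem}

\noindent
The second bound is again asymptotically attained when $H$ is a clique.

These theorems make the comparison in~\cite{KaMc26} unconditional. Changing $\chi(\G{n}{p})$ by a constant factor takes maximum degree of order $\log(np)$ for a decrease, and of order $np/\log(np)$ for an increase. The corresponding numbers of edges have orders $n\log(np)$ and $(np/\log(np))^2$.

The difficulty in Theorem~\ref{thm:main} is that there are too many graphs $H$ for a union bound. We pass instead to a random set of $n/(np)^{o(1)}$ vertices, which does not affect the stability number to first order. On this set we replace $H$ by a supergraph that carries very little information about the random graph. This step is in the spirit of the transference theorems of Conlon and Gowers~\cite{CoGo16} and Schacht~\cite{Sch16}. Its proof adapts the conditioning argument of Montanari~\cite{Mon08} and Raghavendra and Tan~\cite{RaTa12}, a form of which was applied to random graphs by Kozma and Samotij~\cite{KoSa23}. We then find stable sets by a martingale version of the second moment method that tolerates the remaining dependence.

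In Section~\ref{sec:stability} we state a weighted Tur\'an-type result, Theorem~\ref{thm:stable}. We deduce Theorem~\ref{thm:main} from it in Section~\ref{sec:main}, and prove it in Section~\ref{sec:stable}. Section~\ref{sec:further} contains the proof of Theorem~\ref{thm:global} and a consequence for random regular graphs.

\section{Stability and resilience}\label{sec:stability}

From now on $G=\G{n}{p}$ and $d=np$, where $p$ is as in Theorem~\ref{thm:main}. Fix $0<\eps<1/100$. The positive constants $c$ and $C$ may change from line to line. They, and all implicit constants, depend only on $\eps$ and the upper bound on $p$. We assume that $n$ is large. Let
\[
K=\left\lceil\exp\sqrt{\log d}\,\right\rceil,\qquad s=\lfloor2(1-\eps)\log_bd\rfloor.
\]
Then $K$ exceeds every fixed power of $\log d$, every fixed power of $K$ is $d^{o(1)}$, and $sp=\Theta(\log d)$.

\begin{proposition}\label{prop:sparse}
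A.a.s.~$G$ has the following properties.
\begin{enumerate}
\item[(i)] Every set $A\subseteq[n]$ spans at most $(10p|A|+K)|A|$ edges.
\item[(ii)] The degrees that exceed $2d$ have sum at most $n/d^2$.
\end{enumerate}
\end{proposition}

\begin{proof}
With $x=10pi+K$, the probability that (i) fails for some set of size $i$ is at most
\[
\left[\frac{en}{i}\left(\frac{epi}{2x}\right)^x\right]^i\le\left(d\,7^{1-K}\right)^i,
\]
and the sum over $i\ge1$ is $o(1)$. The sum in (ii) has expectation at most $ne^{-cd}$ by a Chernoff bound, so (ii) follows from Markov's inequality.
\end{proof}

Call a triple $(U,H,q)$ \emph{admissible} if $U\subseteq[n]$, $H$ is a graph on $U$ sharing no edge with $G$, and $q$ is a positive integer such that
\[
|U|\le sq\qquad\text{and}\qquad\Delta(H)\le(1-p)q.
\]
We aim to colour $G[U]\cup H$ with about $q$ colours. The main step is an approximate fractional version of this. For a function $\omega$ on the vertices, write $\omega(S)=\sum_{v\in S}\omega(v)$.

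\begin{theorem}\label{thm:stable}
A.a.s.~the following holds. For every admissible triple $(U,H,q)$ with $d/K^2\le q\le Kd$, and every $\omega:U\to[0,1]$, there is a stable set $S$ of $G[U]\cup H$ such that
\begin{align}
|S\cap N_H(v)|&\le q/K^3\quad\text{for all }v\in U,\label{eqn:thin}\\
q\,\omega(S)&\ge(1-4\eps)\omega(U)-n/K^3.\label{eqn:heavy}
\end{align}
\end{theorem}

Without $G$, a greedy algorithm gives a heavy stable set. We shall need a randomised version whose output is spread, in the sense of~\cite{FKNP21}.

\begin{proposition}\label{prop:greedy}
Let $a$ and $q$ be positive integers. Consider a graph of maximum degree less than $q$ on a set $V$ with $|V|\le sq$, and let $\omega:V\to[0,1]$. There is a random stable set $S$ that always satisfies $|S|\le s$ and $q\,\omega(S)\ge\omega(V)-a$, and for which $\Pr(J\subseteq S)\le(s/a)^{|J|}$ for every $J\subseteq V$.
\end{proposition}

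\begin{proof}
List $V$ in order of non-increasing weight. A vertex is available if it is neither chosen nor adjacent to a chosen vertex. While fewer than $s$ vertices are chosen and at least $a$ are available, choose one of the first $a$ available vertices uniformly at random. The probability bound follows by summing over the steps at which the members of $J$ could be chosen.

If $(i-1)q+a\le|V|$, then $i\le s$, and the $i$th choice is made among the first $(i-1)q+a$ vertices of the list. Its weight is at least that of each vertex in positions $(i-1)q+a,\ldots,iq+a-1$. Summing over $i$ gives the bound on $\omega(S)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

The passage from Theorem~\ref{thm:stable} to a colouring is deterministic. We first colour most of the vertices, and then complete the colouring.

\begin{lemma}\label{lem:most}
Suppose $G$ satisfies the conclusion of Theorem~\ref{thm:stable}, and $(U,H,q)$ is admissible with $d/K^2\le q\le Kd$. Then all but at most $n/K$ vertices of $G[U]\cup H$ can be properly coloured with at most $(1+10\eps)q$ colours.
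\end{lemma}

\begin{lemma}\label{lem:complete}
Suppose $G$ has the properties in Proposition~\ref{prop:sparse}, and $(U,H,q)$ is admissible with $q\ge d/(\log d)^2$. If all but at most $n/K$ vertices of $G[U]\cup H$ can be properly coloured from a palette of $Q\ge(1+\eps)q$ colours, then $\chi(G[U]\cup H)\le Q+\eps q$.
\end{lemma}

We show first how these lemmas give the main theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We claim that a.a.s.
\begin{align}\label{eqn:subsets}
\chi(G[U]\cup H)\le(1+11\eps)q\quad\text{for all admissible $(U,H,q)$ with }q\ge d/(\log d)^2.
\end{align}
For $q\le Kd$ this follows from the two lemmas. For $q>Kd$, Proposition~\ref{prop:sparse}(i) shows that every subgraph of $G[U]\cup H$ has average degree at most $q+22d$, so greedy colouring suffices.

Given $H$ on $[n]$, discard the edges it shares with $G$ and apply~\eqref{eqn:subsets} with $U=[n]$ and $q=\lceil\max\{n/s,\Delta(H)/(1-p)\}\rceil$. Since $n/s=(1+o(1))\chi_0/(1-\eps)$, the upper bound follows by taking $\eps$ small in terms of $\eta$.

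For the converse, if $D/(1-p)\le\chi_0$, take $H$ empty and use~\eqref{eqn:classical}. Otherwise $D\to\infty$. Consider the first $m=\lfloor(1-\eta/2)D/(1-p)\rfloor$ vertices. Each has more than $D$ non-neighbours in this set with probability $o(1)$. Hence a.a.s.~we can complete a clique on $(1-o(1))m$ of them by adding at most $D$ edges at each vertex.
\end{proof}

The proof of Lemma~\ref{lem:most} is a simple form of the semi-random method~\cite{Rod85}.

\begin{proof}[Proof of Lemma~\ref{lem:most}]
Let $q'=\lfloor(1-\eps+9\eps^2)q\rfloor$ and $m=\lceil\eps q\rceil$. We show that, after removing $m$ stable sets from $U$ and discarding $O(n/K^3)$ further vertices, we can be left with a set $U'$ such that $(U',H[U'],q')$ is admissible.

By Theorem~\ref{thm:stable} and the minimax theorem, there is a random stable set $S$, always satisfying~\eqref{eqn:thin}, such that
\[
q\Exp\,\omega(S)\ge(1-4\eps)\omega(U)-n/K^3\quad\text{for all }\omega:U\to[0,1].
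\]
Apply this to the indicator of the set of vertices $v$ with $\Pr(v\in S)<(1-5\eps)/q$. It shows that there are at most $n/(\eps K^3)$ such vertices. Discard them from $U$ and from $S$. By deleting further vertices from $S$ at random, we may assume that $\Pr(v\in S)=(1-5\eps)/q$ for every remaining $v$.

Take $m$ independent copies of $S$. Each remaining vertex is uncovered with probability at most $e^{-\eps(1-5\eps)}\le1-\eps+6\eps^2$. By Markov's inequality, at most $sq'$ vertices are uncovered with probability at least $\eps^2$.

Let $Z_v$ be the number of uncovered $H$-neighbours of $v$. Its mean is at most $(1-\eps+6\eps^2)(1-p)q$. By the Efron--Stein inequality and~\eqref{eqn:thin}, its variance is at most
\[
m\Exp|S\cap N_H(v)|^2\le\frac{mq}{K^3}\Exp|S\cap N_H(v)|\le\frac{q^2}{K^3}.
\]
Thus $\Pr(Z_v>(1-p)q')=O(K^{-3})$. So in some outcome at most $sq'$ vertices are uncovered and only $O(n/K^3)$ vertices have $Z_v>(1-p)q'$. Discarding the latter gives $U'$.

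Repeat this step until the third entry of the triple falls below $d/K^2$. This takes $O(\log K)$ rounds and uses at most $q/(1-9\eps)+O(\log K)\le(1+10\eps)q$ stable sets. The number of vertices that remain or were discarded is at most $sd/K^2+O(n\log K/K^3)\le n/K$.
\end{proof}

The uncoloured set may contain large cliques of $H$, so we cannot afford to give it new colours. We give it old colours, in such a way that the vertices it displaces induce a sparse graph. We use a closure argument as in~\cite{Luc91b} and Rosenfeld's counting method~\cite{Ros20}; see also~\cite{WaWo22}.

\begin{proof}[Proof of Lemma~\ref{lem:complete}]
We work inside $U$. Let
\[
\tau=\lceil22d/\sqrt K\rceil,\qquad r=(\log d)^3,\qquad t=\lceil4e\tau/\eps\rceil+1.
\]
Then $\tau$, $rt$ and $d/r$ are all $o(q)$. By Proposition~\ref{prop:sparse}(i), every set of at most $n/\sqrt K$ vertices induces a subgraph of $G$ with average degree at most $\tau$. Such subgraphs are therefore $\tau$-degenerate.

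Given a set $A$ with $|A|\le2n/K$, form its \emph{closure} by repeatedly adding a vertex with more than $\tau$ $G$-neighbours in the current set. The closure has at most $2|A|$ vertices, since otherwise some $2|A|$ vertices would span more than $\tau|A|$ edges.

Let $Z$ be the closure of the set of vertices with $G$-degree above $2d$. By Proposition~\ref{prop:sparse}(ii), $|Z\cup N_G(Z)|\le n/K$. Let $B$ be the closure of the union of $Z\cup N_G(Z)$ and the uncoloured set, so $|B|\le4n/K$. Uncolour $B$. Then colour $Z$ greedily from the palette, keeping the colouring proper. This is possible because $G[Z]$ is $\tau$-degenerate, $Z$ has no $G$-neighbours outside $B$, and $Q>q+\tau$. The colours outside $B'=B\setminus Z$ are now fixed.

Orient $G[B']$ acyclically with out-degrees at most $\tau$, and orient each edge of $G$ between $U\setminus B$ and $B'$ towards $B'$. Call these oriented edges \emph{arcs}. Every vertex is the tail of at most $\tau$ arcs. A \emph{witness} is a set of $t$ arcs whose tails all lie in $N_H(v)$ for some vertex $v$, and such that either
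\begin{itemize}
\item the tails are distinct vertices of $B'$, or
\item the tails lie outside $B$ and the heads are distinct.
\end{itemize}
A partial colouring \emph{realises} a witness if, for each of its arcs, both ends are coloured and have the same colour.

For $y\in B'$, forbid the colours of its $G$-neighbours in $Z$, and the colours appearing more than $r$ times on its $G$-neighbours outside $B$. This forbids at most $\tau+2d/r=o(q)$ colours. Call a colouring of $A\subseteq B'$ from the palette \emph{good} if it uses no forbidden colour and, together with the fixed colours, it is proper for $H$ and realises no witness. Let $\gamma(A)$ count the good colourings of $A$, so $\gamma(\emptyset)=1$. We prove by induction on $|A|$ that
\begin{align}\label{eqn:count}
\gamma(A)\ge(\eps q/2)\,\gamma(A-y)\quad\text{for every }y\in A.
\end{align}

Each good colouring of $A-y$ has at least $3\eps q/4$ extensions to $y$ that avoid the forbidden colours and are proper for $H$. Such an extension is good unless it realises a witness containing $y$. By choosing an arc at $y$, then $v$, and then the other arcs, we see that the number of these witnesses is at most
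\[
2dq\binom{q\tau}{t-1}\le2dq\,(\eps q/4)^{t-1}.
\]
For each witness realised by an extension, there is a $t$-set $T\subseteq A$ containing $y$ whose colours are determined by the witness and the other colours. For the second type, take the heads. A witness of the first type is a forest, since the orientation is acyclic and the tails are distinct. In this case root each component at a vertex other than $y$, and take the non-roots. By induction, the number of extensions realising a given witness is therefore at most
\[
\gamma(A\setminus T)\le(\eps q/2)^{1-t}\gamma(A-y).
\]
Since $2dq\,2^{1-t}\le\eps q/4$, this proves~\eqref{eqn:count}.

In particular, $B'$ has a good colouring. Let $R$ be the set of tails of its monochromatic arcs. Outside $R$ the colouring is proper for $G\cup H$. Each vertex of $B'$ is the head of at most $r$ monochromatic arcs from outside $B$, so $|R|\le(1+r)|B|\le n/\sqrt K$. As no witness is realised, every vertex has at most $t$ $H$-neighbours in $R\cap B'$ and at most $rt$ in $R\setminus B$. Thus $(G\cup H)[R]$ is $(\tau+t+rt)$-degenerate, and we can recolour $R$ with $o(q)$ new colours.
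\end{proof}

\section{Proof of Theorem~\ref{thm:stable}}\label{sec:stable}

We write $\Ent$ for Shannon entropy and $\Inf(\cdot\,;\cdot)$ for mutual information. For a pair of vertices $e$, let $G_e$ be the indicator that $e$ is an edge of $G$, and similarly for other graphs. For $x\in[0,1]$ let
\[
\Lambda^*(x)=x\log\frac xp+(1-x)\log\frac{1-x}{1-p}.
\]
The parameters for this section are
\[
w=\left\lceil\frac n{K^{70}}\right\rceil,\qquad w'=\frac w{K^6},\qquad\ell=\left\lceil\frac1{K^5p}\right\rceil,\qquad L=\log\frac ep.
\]
Both $wp$ and $w'p$ are $d^{1-o(1)}$. For a fixed $w$-set $W$, the entropy of $G[W]$ has order $w^2pL$.

The first lemma separates the adversary's graph from the random graph. The second finds a nearly stable set in a spread family that may depend slightly on the random graph.

\begin{lemma}\label{lem:decouple}
Let $H$ be a graph on $[n]$ that is a function of $G$, shares no edge with $G$, and has $\Delta(H)\le Kd$. For each $w$-set $W\subseteq[n]$ there is a random graph $H^W$ on $W$, defined from $G$ and additional randomness, such that $H^W\setminus G=H[W]$ and the average over $W$ of $\Inf(G[W];H^W)$ is at most $w^2pL/K^{33}$.
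\end{lemma}

\begin{lemma}\label{lem:core}
Let $W\subseteq[n]$ be a fixed $w$-set, and let $Y$ be a random variable taking finitely many values, with
\begin{align}\label{eqn:info}
\Inf(G[W];Y)\le w^2pL/K^{32}.
\end{align}
Let $W'$ contain each vertex of $W$ with probability $K^{-6}$, independently of the other vertices and of $(G,Y)$. Let $\nu$ be a probability measure, determined by $(Y,W')$, on the sets $S\subseteq W'$ with $|S|\le s$. Suppose that always
\begin{align}\label{eqn:spread}
\nu(\{S:J\subseteq S\})\le(K^4s/w')^{|J|}\quad\text{for every set }J.
\end{align}
Then a.a.s.~there is a set $S$ in the support of $\nu$ such that $G[S]$ has no matching of size $\ell$. The failure probability tends to zero uniformly in $W$, $Y$ and $\nu$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
For each value of $G$ at which the assertion fails, choose a counterexample $(U,H,q,\omega)$. For each other value choose any quadruple satisfying the hypotheses. Regard $H$ as a graph on $[n]$, set $\omega=0$ outside $U$, and round $\omega$ down to multiples of $K^{-4}$. It suffices to find a.a.s.~a stable set $S$ satisfying~\eqref{eqn:thin} and
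\begin{align}\label{eqn:goal}
q\,\omega(S)\ge(1-4\eps)\omega(U)-O(n/K^4).
\end{align}

Choose a uniformly random $w$-set $W$, independently of $G$, and take $H^W$ from Lemma~\ref{lem:decouple}. By Markov's inequality, $W$ is a.a.s.~\emph{typical}, meaning that for this fixed set $\Inf(G[W];H^W)\le w^2pL/(2K^{32})$.

We first control the degrees of $H^W$. Call $v\in[n]$ \emph{overloaded} if
\[
|N_H(v)\cap W|>(1+\eps)(1-p)qw/n.
\]
Since $qw/n\ge wp/K^2$, this has probability at most $\exp(-d^{1-o(1)})$, given $G$. So a.a.s.~at most $w/K^5$ vertices are overloaded or $H$-adjacent to an overloaded vertex.

Put $p'=1-(1-p)/(1+\eps)$. Then $p'-p\ge c$, and so $\Lambda^*(p')\ge cL$. Call $v\in W$ \emph{biased} if it lies in at least $wp/K^2$ edges of $H^W$, and a proportion at least $p'$ of these are edges of $G$. Fix a typical $W$, and let $G_v$ be the vector of the $G_e$ with $v\in e\subseteq W$. If $G_v$ and $H^W$ were independent, then $v$ would be biased with probability at most $\exp(-\Lambda^*(p')wp/K^2)$. The data processing inequality for relative entropy, applied to this event, gives
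\[
\Pr(v\text{ is biased})\le\frac{\Inf(G_v;H^W)+\log2}{cwpL/K^2}.
\]
The $G_e$ are independent and each occurs in two of the vectors $G_v$. Hence Shearer's inequality gives $\sum_v\Inf(G_v;H^W)\le2\Inf(G[W];H^W)$. The expected number of biased vertices is therefore $O(w/K^{30})$.

Obtain $U_1$ from $U\cap W$ by deleting the biased vertices, the overloaded vertices, and the $H$-neighbours of overloaded vertices. A.a.s.~we delete at most $2w/K^5$ vertices. Every subset of $U_1$ satisfies~\eqref{eqn:thin}. Since $H^W\setminus G=H[W]$, every vertex of $U_1$ has degree at most $(1+\eps)^2qw/n$ in $H^W$.

Let $Y=(H^W,q,\omega,U_1)$. The last three entries have entropy $O(n\log K)$, whereas $w^2p=nd^{1-o(1)}$. Thus~\eqref{eqn:info} holds for every typical $W$.

Now choose $W'$ as in Lemma~\ref{lem:core}. Let $q'=\lceil(1+\eps)^3qw'/n\rceil$, and let $U_2$ consist of the vertices of $U_1\cap W'$ with fewer than $q'$ $H^W$-neighbours in $W'$. By the bounds of Chernoff and Markov, a.a.s.~$U_2$ contains all but at most $w'/K^4$ vertices of $U\cap W'$. Given $G$, both $|U\cap W'|$ and $\omega(U\cap W')$ have variance at most $w'$ over the choice of $W$ and $W'$. Hence a.a.s.
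\[
\omega(U_2)\ge\omega(U)w'/n-2w'/K^4\quad\text{and}\quad|U_2|\le sqw'/n+w'/K^4\le sq',
\]
where we used $sq\ge n/K^2$.

If $|U_2|\le sq'$, let $\nu$ be the law given by Proposition~\ref{prop:greedy} for $H^W[U_2]$, with $q'$ in place of $q$ and $a=\lceil w'/K^4\rceil$. Otherwise let $\nu$ be concentrated on the empty set. Then $\nu$ is determined by $(Y,W')$ and satisfies~\eqref{eqn:spread}. By Lemma~\ref{lem:core}, a.a.s.~some set in its support has no $G$-matching of size $\ell$. Deleting the vertices of a maximal matching leaves a stable set $S\subseteq U_1$ of $G\cup H$ with
\[
q\,\omega(S)\ge\frac q{q'}\bigl(\omega(U_2)-a\bigr)-2(\ell-1)q.
\]
We have $qw'/n\le q'\le(1+\eps)^4qw'/n$ and $(\ell-1)q\le n/K^4$, so~\eqref{eqn:goal} follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:decouple}]
Let $X_e=(G_e,H_e)$. For $T\subseteq[n]$, let $Y_T$ be the vector of all $X_e$ with $e\cap T\ne\emptyset$. Let $f(t)$ be the average of $\Ent(X_e\mid Y_T)$ over all pairs $e$ and all $t$-sets $T$ disjoint from $e$. Then $f$ is non-negative and non-increasing. An indicator of mean $x$ has entropy at most $x\log(e/x)$, and $H$ has density at most $2Kp$. By concavity, $f(0)\le3KpL$. By the pigeonhole principle there is a multiple $t$ of $w$ such that
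\[
0\le t<K^{35}w\qquad\text{and}\qquad f(t)-f(t+w)\le f(0)/K^{35}.
\]

For disjoint sets $T$ and $W$ of sizes $t$ and $w$, put
\begin{align*}
\Gamma_1&=\sum_{e\subseteq W}\Ent(X_e\mid Y_T)-\Ent\bigl((X_e)_{e\subseteq W}\mid Y_T\bigr),&
\Gamma_2&=\sum_{e\subseteq W}\Inf(G_e;Y_T).
\end{align*}
Every pair in $W$ other than $e$ meets $W\setminus e$. So the chain rule gives
\[
\Gamma_1\le\sum_{e\subseteq W}\bigl(\Ent(X_e\mid Y_T)-\Ent(X_e\mid Y_{T\cup(W\setminus e)})\bigr).
\]
The average of $\Gamma_1$ over $(T,W)$ is thus at most $\binom w2(f(t)-f(t+w-2))\le w^2f(0)/K^{35}$. Since the $G_e$ are independent, the sum of $\Inf(G_e;Y_T)$ over all pairs $e$ is at most $\Ent(Y_T)$, whose average over $T$ is at most $tnf(0)$. The average of $\Gamma_2$ is therefore at most
\[
\binom w2\binom{n-t}2^{-1}tnf(0)\le4w^2f(0)/K^{35}.
\]
For each $W$ fix a set $T$ minimising $\Gamma_1+\Gamma_2$. The average of this minimum is at most $15w^2pL/K^{34}\le w^2pL/K^{33}$. It remains to construct $H^W$ with $\Inf(G[W];H^W)\le\Gamma_1+\Gamma_2$.

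Let $r_e=\Pr(H_e=1\mid G_e=0,Y_T)$, with $r_e=0$ when the conditioning event is null. Form $H^W$ from $H[W]$ by adding each edge $e$ of $G[W]$ independently with probability $r_e$. Then $H^W\setminus G=H[W]$. By the choice of $r_e$, the indicators $G_e$ and $H^W_e$ are conditionally independent given $Y_T$.

Now $\Gamma_1$ is the expected relative entropy of the conditional law of $(X_e)_{e\subseteq W}$ given $Y_T$ with respect to the product of its marginals. Given $Y_T$, each $(G_e,H^W_e)$ is obtained from $X_e$ by an independent randomisation. By data processing,
\[
\Ent(G[W],H^W\mid Y_T)\ge\sum_{e\subseteq W}\bigl(\Ent(G_e\mid Y_T)+\Ent(H^W_e\mid Y_T)\bigr)-\Gamma_1.
\]
Subtracting $\Ent(H^W\mid Y_T)\le\sum_e\Ent(H^W_e\mid Y_T)$, we obtain
\[
\Ent(G[W]\mid H^W)\ge\Ent(G[W]\mid H^W,Y_T)\ge\sum_{e\subseteq W}\Ent(G_e\mid Y_T)-\Gamma_1=\Ent(G[W])-\Gamma_2-\Gamma_1,
\]
as required.
\end{proof}

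One more lemma is needed for the proof of Lemma~\ref{lem:core}. In the setting of that lemma, reveal $Y$ and $W'$, and then reveal the pairs of $W$ in a fixed order. Let $\kappa_e$ be the conditional probability that $G_e=1$ given everything revealed before $e$. It does not depend on $W'$. We have $\Exp\kappa_e=p$, and the chain rule gives
\begin{align}\label{eqn:chain}
\Exp\sum_{e\subseteq W}\Lambda^*(\kappa_e)=\Inf(G[W];Y).
\end{align}
Call a pair $e$ \emph{active} if
\[
\kappa_e\le\begin{cases}1-(1-p)^{1+\eps}&\text{when }L\le K,\\ \sqrt p&\text{when }L>K.\end{cases}
\]
In the second case $\kappa_e$ may be much larger than $p$ on most edges. The purpose of $W'$ is to restore the right average on every small set. The argument resembles the sampling estimates for the cut norm in~\cite{AFKK03,RuVe07}.

\begin{lemma}\label{lem:active}
In the setting of Lemma~\ref{lem:core}, the expected number of edges of $G[W']$ that are not active is $O(w'^2p/K^{31})$. Moreover, a.a.s.~every $J\subseteq W'$ with $\ell\le|J|\le s$ satisfies
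\begin{align}\label{eqn:quasi}
\prod_{e\subseteq J,\ e\text{ active}}(1-\kappa_e)^{-1}\le\exp(\ell)\,b^{(1+\eps)|J|^2/2}.
\end{align}
\end{lemma}

\begin{proof}
We have $\Lambda^*(x)\ge x\log(x/p)-x+p$. Suppose $e$ is not active. If $L\le K$, then $\kappa_e\ge(1+c)p$, so $\Lambda^*(\kappa_e)\ge c\kappa_e$. If $L>K$, then $\Lambda^*(\kappa_e)\ge\kappa_eL/3$. In both cases $\kappa_e\le CK\Lambda^*(\kappa_e)/L$. The first assertion follows from~\eqref{eqn:info} and~\eqref{eqn:chain}, as each pair lies in $W'$ with probability $K^{-12}$.

If $L\le K$, then~\eqref{eqn:quasi} holds by the definition of an active pair. Assume that $L>K$, so $p$ is smaller than every fixed negative power of $d$. For $A,B\subseteq W$, let $\kappa(A,B)$ be the sum of $\kappa_{uv}$ over the ordered pairs $(u,v)\in A\times B$ with $u\ne v$ and $uv$ active.

Let $E$ be a fixed set of pairs in $W$, and let $\lambda=\log(1+\eps/2)$. Successive conditioning gives
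\[
\Exp\exp\sum_{e\in E}\bigl((1-\exp(-\lambda))\kappa_e-\lambda G_e\bigr)\le1.
\]
As $\sum_{e\in E}G_e$ has law $\Bin(|E|,p)$, the Cauchy--Schwarz inequality yields
\[
\Exp\exp\left(\frac{1-\exp(-\lambda)}2\sum_{e\in E}\kappa_e\right)\le\exp\left(\frac{\exp(\lambda)-1}2\,p|E|\right).
\]
Hence $\sum_{e\in E}\kappa_e$ exceeds $(1+\eps/2)p|E|+x$ with probability at most $\exp(-cx)$, for $x\ge0$. Put $m=K^6s$, so $m\le w$. The set $W$ has at most $(ew/m)^m\le d^m$ subsets of size at most $m$. Split $A\times B$ according to whether $u<v$ or $u>v$, and take a union bound. It follows that a.a.s.
\begin{align}\label{eqn:large}
\kappa(A,B)\le(1+\eps/2)p|A||B|+Cm\log d\quad\text{whenever }|A|,|B|\le m.
\end{align}

Next define
\[
\mathcal E=\sup_{A\subseteq W,\ 0\le x\le d}\ \sum_{v\in W}\bigl(\ind_{v\in W'}-K^{-6}\bigr)\bigl(\kappa(A,\{v\})-x\bigr)_+\ \ge0.
\]
Let $\sigma_v$, $v\in W$, be independent uniform signs. We use the symmetrisation and contraction inequalities~\cite[Chapter~11]{BLM13} in the following form: for every bounded set $\mathcal Z\subseteq\mathbb R^W$,
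\[
\Exp\sup_{z\in\mathcal Z}\sum_v\bigl(\ind_{v\in W'}-K^{-6}\bigr)(z_v)_+\le2\Exp\sup_{z\in\mathcal Z}\sum_v\sigma_vz_v.
\]
Apply this conditionally on $(G,Y)$. Since $\kappa_e^2\le\sqrt p\,\kappa_e$ for active pairs, we get
\begin{align*}
\Exp\,\mathcal E&\le2\sum_{u\in W}\Exp\Bigl|\sum_v\sigma_v\kappa(\{u\},\{v\})\Bigr|+2d\Exp\Bigl|\sum_v\sigma_v\Bigr|\\
&\le2n(d\sqrt p)^{1/2}+2d\sqrt n=O(ndp^{1/4})=o(\ell).
\end{align*}
So we may assume that~\eqref{eqn:large} holds and $\mathcal E\le\ell/4$.

Let $J\subseteq W'$ with $\ell\le|J|\le s$, and let $A\subseteq W$ with $|A|\le m$. Let $B$ consist of the $K^6|J|$ vertices $v\in W$ with the largest values of $\kappa(A,\{v\})$, and let $x$ be the least of these values. By~\eqref{eqn:large}, $x\le2pm+Cm\log d/\ell\le d$. Consequently
\begin{align*}
\kappa(A,J)&\le x|J|+\sum_{v\in W'}\bigl(\kappa(A,\{v\})-x\bigr)_+\\
&\le x|J|+K^{-6}\bigl(\kappa(A,B)-x|B|\bigr)+\mathcal E=K^{-6}\kappa(A,B)+\mathcal E.
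\end{align*}
Use this first with $A=J$, obtaining a set $B_1$, and then with $A=B_1$, obtaining a set $B_2$. By symmetry and~\eqref{eqn:large},
\[
\kappa(J,J)\le K^{-12}\kappa(B_1,B_2)+2\mathcal E\le(1+\eps/2)p|J|^2+CK^{-6}s\log d+\ell/2.
\]
The middle term on the right is $o(\ell)$. Each active pair in $J$ is counted twice in $\kappa(J,J)$ and satisfies $-\log(1-\kappa_e)\le(1+o(1))\kappa_e$. Since $p\le\log b$, this gives~\eqref{eqn:quasi}.
\end{proof}

The last step of the next proof shows that a small set of edges cannot spoil all the stable sets. It extends, from pairs to sets of $2\ell$ vertices, the idea in~\cite{AlSu10} of covering the pairs evenly by stable sets.

\begin{proof}[Proof of Lemma~\ref{lem:core}]
Put $\theta=d^{-3/2}$ and $\beta=\ell/(2Ks)$. Write $\Exp_\nu$ for the average over $S$ with law $\nu$. We maintain a weight for each set $S$, initially $1$, as the pairs are revealed. Just before $e$ is revealed, let $\pi_e$ be the probability that $e\subseteq S$ when $S$ is chosen with probability proportional to $\nu(S)$ times its current weight. Call $e$ \emph{heavy} if $\pi_e>\theta$, and \emph{tested} if it is active and not heavy. On revealing $e$, multiply the weight of every set containing $e$ by
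\[
\xi_e=\begin{cases}(1-G_e)/(1-\kappa_e)&\text{if $e$ is tested,}\\ 1+\beta G_e&\text{if $e$ is heavy,}\\ 1&\text{otherwise.}\end{cases}
\]
The $\nu$-average of the weights is multiplied by $1+\pi_e(\xi_e-1)\ge1-\theta$, so the process is well defined.

Let $M(S)$ be the final weight of $S$, and let $M_0(S)$ be the product of $\xi_e$ over the tested pairs $e\subseteq S$. Given $Y$ and $W'$, each $M_0(S)$ is the final value of a martingale of mean $1$. So a.a.s.~$\Exp_\nu M_0\le K$. By Proposition~\ref{prop:sparse}(i), a.a.s.~every set of at most $s$ vertices spans at most $2Ks$ edges, and then $M(S)\le\exp(\ell)M_0(S)$ for every such set.

We first bound the weights from below. Put $x_e=\pi_e(\xi_e-1)$ if $e$ is tested, and $x_e=0$ otherwise. These are martingale differences. As $\kappa_e\le1-c$ for active pairs, we have $|x_e|\le C\theta$ and
\[
\Exp\sum_ex_e^2\le C\theta^2\sum_e\Exp\kappa_e\le Cn/d^2=o(\ell).
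\]
Since $\log(1+x)\ge x-x^2$ for $|x|\le1/2$, a.a.s.~$\sum_e\log(1+x_e)\ge-\ell$. Let $N$ be the number of heavy pairs that are edges of $G$. We conclude that a.a.s.
\begin{align}\label{eqn:mass}
\exp(-2\ell)(1+\beta\theta)^N\le\exp(-\ell)\Exp_\nu M\le\Exp_\nu M_0\le K.
\end{align}
In particular,
\[
N=O\left(\frac{\ell+\log K}{\beta\theta}\right)=O(K^2sd^{3/2})\le nd^{1/2+o(1)}.
\]
Let $F$ be the set of edges of $G[W']$ that are not tested. Since $w'^2p=nd^{1-o(1)}$, this estimate and Lemma~\ref{lem:active} give
\begin{align}\label{eqn:skipped}
|F|\le w'^2p/K^{30}\quad\text{a.a.s.}
\end{align}
If $S\subseteq W'$ and $M_0(S)>0$, then every edge of $G[S]$ lies in $F$.

We next bound a second moment. For a set $J$ put $m(J)=\Exp_\nu[M_0(S)\ind_{J\subseteq S}]$, and let
\[
\Sigma=\sum_{|J|=2\ell}m(J)^2=\sum_{S,S'}\nu(S)\nu(S')\binom{|S\cap S'|}{2\ell}M_0(S)M_0(S').
\]
For fixed $S$ and $S'$, the quantity
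\[
M_0(S)M_0(S')\prod_{e\subseteq S\cap S',\ e\text{ tested}}(1-\kappa_e)
\]
is the product of $\xi_e$ over the tested pairs contained in $S$ or in $S'$. It therefore has mean $1$, given $Y$ and $W'$. Let $\mathcal Q$ be the event that~\eqref{eqn:quasi} holds for all the sets $J$ in Lemma~\ref{lem:active}. By~\eqref{eqn:spread}, two independent samples from $\nu$ meet in exactly $i$ vertices with probability at most $\binom si(K^4s/w')^i$. Hence
\begin{align*}
\Exp[\Sigma\,\ind_{\mathcal Q}]&\le\exp(\ell)\sum_{i=2\ell}^s\binom i{2\ell}\binom si\left(\frac{K^4s}{w'}\right)^ib^{(1+\eps)i^2/2}\\
&\le\exp(\ell)\sum_{i=2\ell}^s\mu^ib^{(1+\eps)i^2/2},\qquad\text{where }\mu=\frac{K^{10}}{w'p}=d^{-1+o(1)}.
\end{align*}
Here we used $\binom i{2\ell}\binom si\le(3s/\ell)^i$, $\ell\ge1/(K^5p)$ and $sp=O(\log d)$. Now write $i^2=4\ell^2+(i-2\ell)(i+2\ell)$. Since $b^\ell=O(1)$, the choice of $s$ gives
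\[
\mu\,b^{(1+\eps)(i+2\ell)/2}\le C\mu\,d^{1-\eps^2}=o(1)\qquad\text{for }i\le s.
\]
So the last sum is at most twice its first term, and $\Exp[\Sigma\,\ind_{\mathcal Q}]\le(C\mu)^{2\ell}$. By Markov's inequality and Lemma~\ref{lem:active},
\begin{align}\label{eqn:second}
\Sigma\le K(C\mu)^{2\ell}\quad\text{a.a.s.}
\end{align}

Finally, suppose that~\eqref{eqn:mass}, \eqref{eqn:skipped} and~\eqref{eqn:second} hold, but that every set in the support of $\nu$ contains a $G$-matching of size $\ell$. Let $\mathcal J$ be the family of vertex sets of matchings of size $\ell$ in $F$. Then $|\mathcal J|\le(3|F|/\ell)^\ell$, and every $S$ with $\nu(S)M_0(S)>0$ contains a member of $\mathcal J$. By the Cauchy--Schwarz inequality,
\[
\exp(-4\ell)\le(\Exp_\nu M_0)^2\le\Bigl(\sum_{J\in\mathcal J}m(J)\Bigr)^2\le|\mathcal J|\,\Sigma\le K\left(\frac{C|F|\mu^2}{\ell}\right)^\ell\le K\left(\frac C{K^5}\right)^\ell.
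\]
This is impossible for large $n$.
\end{proof}

\section{Further resilience}\label{sec:further}

A graph with few edges has few vertices of large degree. This reduces the global problem to the local one, in the form~\eqref{eqn:subsets} for arbitrary vertex sets.

\begin{proof}[Proof of Theorem~\ref{thm:global}]
At most $2e(H)/((1-p)\chi_0)$ vertices have $H$-degree above $(1-p)\chi_0$. Give each of them its own colour and apply Theorem~\ref{thm:main} to the rest of $H$. This proves the first assertion.

Now suppose that $p\to0$, that~\eqref{eqn:subsets} holds, and that $G$ has the properties in Proposition~\ref{prop:sparse}. We may assume that $H$ shares no edge with $G$. Put $q=\lceil\max\{n/s,\sqrt{2e(H)}\}\rceil$, and let $A$ be the set of vertices with $H$-degree above $\eps(1-p)q$. Then $|A|\le2q/\eps$, so $A$ spans $o(q^2)$ edges of $G$. A graph with $m$ edges has chromatic number at most $\sqrt{2m}+1$. Thus $(G\cup H)[A]$ can be coloured from a palette of $\lfloor(1+11\eps)q\rfloor$ colours. By~\eqref{eqn:subsets}, so can $(G\cup H)-A$.

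At most $q^2+2d|A|+n/d^2$ edges of $G\cup H$ leave $A$. Permute the colours on $A$ uniformly at random. For some permutation, the number of monochromatic edges is at most
\[
q+4d/\eps+n/d^2=o(sq),
\]
because $s\to\infty$, $d=o(n)$ and $n\le sq$. Let $R$ be the set of their ends outside $A$. Then $(R,H[R],\lceil\eps q\rceil)$ is admissible, so by~\eqref{eqn:subsets} we can recolour $R$ with at most $2\eps q$ new colours. Hence $\chi(G\cup H)\le(1+13\eps)q$, which suffices when $\eps$ is small.
\end{proof}

Let $\G{n}{r}$ denote a uniformly random $r$-regular graph on $[n]$, where $rn$ is even. For $r/\log n\to\infty$, Behague, Il'kovi\v c and Montgomery~\cite{BeIlMo25} proved that there is a coupling with $\G{n}{r}\subseteq\G{n}{p}$ a.a.s., for some $p=(1+o(1))r/n$. Our upper bounds pass to subgraphs, which gives the following.

\begin{corollary}
Suppose that $r/\log n\to\infty$ and $r/n$ is bounded away from $1$. Then the upper bounds of Theorems~\ref{thm:main} and~\ref{thm:global} hold with $\G{n}{r}$ in place of $\G{n}{p}$, where $p=r/n$.
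\end{corollary}

\section{Concluding remarks}

We have shown that completing a clique is asymptotically the cheapest way to raise $\chi(\G{n}{p})$ by a constant factor. When the cost is the maximum degree, this holds in the whole range of~\eqref{eqn:classical}. When the cost is the number of edges, we have proved it for $p\to0$. For fixed $p$, our argument gives only the order of the global resilience. We expect that $\max\{\chi_0,\sqrt{2e(H)/(1-p)}\}$ is the correct asymptotic bound there. We have also not treated random regular graphs with $r\to\infty$ and $r=O(\log n)$, where the coupling above is unavailable.

Theorem~\ref{thm:main} says that an adversary restricted to maximum degree $(1-\eta)(1-p)\chi_0$ gains only $o(\chi_0)$ colours. Our proof loses too much to identify the size of this gain. Is it of the same order as the gain from adding the same number of edges at random?

\end{document}
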